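# A short proof that exponential growth yields a positive harmonic function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amir and Kozma proved that every strongly connected, finitely supported, transitive Markov chain of exponential growth has a non-constant positive harmonic function. We give a direct half-page proof in the same generality. The function is a limit of normalised columns of the single matrix $\sum_{n\ge0}P^n/(n+1)^2$. The proof uses a termwise comparison of two series, the pigeonhole principle and a diagonal subsequence. A few more lines show that the function can be chosen to grow at least at the exponential rate of the balls, which is sharp.

## 1. The theorem and previous proofs

Let $P$ be the transition matrix of a Markov chain $(R_n)$ on a set $G$, and write

$$
Pf(x)=\sum_y P(x,y)f(y),\qquad d(x,y)=\inf\{n\ge0:P^n(x,y)>0\}.
$$

The directed ball $B(x,r)$ is the set $\{y:d(x,y)\le r\}$. Throughout, the chain is assumed to be

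- *strongly connected*: $d(x,y)<\infty$ for all $x,y$;
- *finitely supported*: every ball is finite;
- *transitive*: the bijections of $G$ that preserve $P$ act transitively on $G$.

In particular, $G$ is countable. Neither $P$ nor $d$ is assumed symmetric. A function $h$ is *harmonic* if $Ph=h$, or equivalently if $h(R_n)$ is a martingale. Fix $o\in G$ and put

$$
\omega=\limsup_{r\to\infty}|B(o,r)|^{1/r}.
$$

Exponential growth means that $\omega>1$.

**Theorem 1 (Amir–Kozma [1]).** *If $\omega>1$, then there is a non-constant positive harmonic function on $G$.*

Bougerol and Élie [3] had earlier proved such a result for a class of groups related to Lie groups. I know of two approaches that need no such structure.

**Exit distributions.** Amir and Kozma [1] measure the relative difference between the exit distributions of a finite set seen from two starting points. They show that it tends to zero along exhaustions exactly when all positive harmonic functions are constant, and that it is monotone in the set. They then multiply ratios of exit probabilities along a geodesic, treating its last few steps separately.

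**The Green function.** Polymerakis [7] runs a similar argument with the Green function of a random walk on a group. His proof relies on two outside results: transience of the walk, and the bound of Blachère, Haïssinsky and Mathieu [2, Proposition 3.1] on the volume growth of the Green metric. It is written for groups rather than general transitive chains, but it allows infinite support. It gives a non-trivial Martin boundary for every non-degenerate step distribution, and a non-constant positive harmonic function under a superexponential moment assumption. Mukherjee, Samanta and Thandar [5] also take the Green function approach. Infinite support is not considered here.

**What is new.** The main contribution is the proof of Theorem 1 in Section 2. It needs no stopping times, transience, boundary theory or cited results. Section 4 gives a sharp quantitative form of the theorem, which I have not found in the literature.

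## 2. Proof of Theorem 1

**Step 1: the kernel.** Let

$$
K=\sum_{n\ge0}\frac{P^n}{(n+1)^2},\qquad\text{so that}\qquad PK=\sum_{n\ge1}\frac{P^n}{n^2}.
$$

The entries of $K$ are positive, and each row sums to $\sum_{n\ge1}n^{-2}<2$. For $n\ge1$, the coefficients of $P^n$ in the two series differ by the factor $(1+1/n)^2$, and only terms with $n\ge d(x,y)$ contribute to the entry $(x,y)$. Hence

$$
PK\le4K,\qquad\text{and}\qquad \frac{(PK)(x,y)}{K(x,y)}\to1\quad\text{as }d(x,y)\to\infty. \tag{1}
$$

**Step 2: the columns.** Let $m_r=\min_{y\in B(x,r)}K(x,y)$, which does not depend on $x$ by transitivity. The bound on the row sums gives $0<m_r\le 2/|B(o,r)|$. Fix $1<c<\omega$. Then $m_{r-1}\ge c\,m_r$ for infinitely many $r$, since otherwise $|B(o,r)|\le2/m_r=O(c^r)$.

For each such $r$, choose $y_r\in B(o,r)$ with $K(o,y_r)=m_r$, and put $f_r(x)=K(x,y_r)/m_r$. Since $y_r\in B(x,r-1)$ for some $x\in B(o,1)$,

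$$
f_r(o)=1,\qquad \max_{B(o,1)}f_r\ \ge\ \frac{m_{r-1}}{m_r}\ \ge\ c. \tag{2}
$$

**Step 3: the limit.** By (1) we have $Pf_r\le4f_r$, so

$$
P^n(o,x)f_r(x)\le P^nf_r(o)\le4^n .
$$

Taking $n=d(o,x)$ bounds $f_r(x)$ independently of $r$. A diagonal subsequence of $(f_r)$ therefore converges pointwise to some $h\ge0$. By (2), $h(o)=1$ and $h$ is not constant.

Since $K(o,y_r)=m_r\to0$, the points $y_r$ leave every finite set. So $d(x,y_r)\to\infty$ for each $x$, and (1) gives $Pf_r(x)/f_r(x)\to1$. As $Pf_r(x)$ is a finite sum, passing to the limit gives $Ph(x)=h(x)$. Finally, $h(x)=P^nh(x)\ge P^n(x,o)>0$ for $n=d(x,o)$. ∎

## 3. Where the simplification comes from

The underlying principle is Amir and Kozma's: a kernel of bounded total mass is exponentially small somewhere in a large ball, and so must change by a definite factor across some edge. The compactness argument in Step 3 is standard and also appears in [1]. Constructing harmonic functions as limits of normalised kernels goes back to Martin [4]. Two changes remove the rest of the work.

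The first is the choice of kernel. Exit distributions have mass one, but they depend on a domain, so different domains must be compared. This is the role of the strong Markov property and the monotonicity lemma in [1]. The Green function $\sum P^n$ involves no domain, but its rows have infinite mass, so its finiteness and decay need separate proofs. This is the role of the two outside results in [7].

The kernel $K$ involves no domain and has finite mass by definition. Its columns are only approximately harmonic, but the error disappears in a limit that has to be taken anyway. The device is reminiscent of Patterson's [6] insertion of a slowly varying weight into a Poincaré series. His weight forces divergence, whereas ours forces convergence.

The second change is to minimise over a ball. This reduces the counting to a remark about the single numerical sequence $(m_r)$, and it produces the required edge directly at $o$. There is no product along a geodesic to estimate, and no separate bound near its endpoint.

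## 4. A sharp quantitative form

This section is not needed for Theorem 1. It uses the same construction with a more careful choice of radii.

**Theorem 2.** *If $\omega>1$, then there is a positive harmonic function $h$ with $h(o)=1$ and*

$$
\max_{B(o,k)}h\ \ge\ \omega^k\qquad\text{for every }k\ge0 .
$$

*Proof.* By transitivity, $|B(o,r+s)|\le|B(o,r)|\,|B(o,s)|$. By Fekete's subadditivity lemma, $\omega=\inf_{r\ge1}|B(o,r)|^{1/r}$. Since $m_r\to0$ and $K(o,\cdot)$ is summable, dominated convergence gives

$$
\omega^r m_r\ \le\ |B(o,r)|\,m_r\ \le\ \sum_{y\in G}\min\{K(o,y),m_r\}\ \longrightarrow\ 0 .
$$

A positive sequence tending to zero reaches a new minimum infinitely often. Hence there are infinitely many $r$ such that

$$
m_{r-k}\ge\omega^k m_r\qquad\text{for all }0\le k\le r .
$$

For these $r$, define $y_r$ and $f_r$ as in Step 2. If $k\le r$, then $y_r\in B(x,r-k)$ for some $x\in B(o,k)$, so

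$$
\max_{B(o,k)}f_r\ \ge\ \frac{m_{r-k}}{m_r}\ \ge\ \omega^k .
$$

Step 3 applies unchanged, and these inequalities pass to the limit because balls are finite. ∎

**Sharpness.** Consider simple random walk on the $(q+1)$-regular tree with $q\ge2$, where $\omega=q$. Let $h$ be positive and harmonic with $h(o)=1$, and fix a vertex $x$. The function $v\mapsto h(x)\,q^{-d(v,x)}$ is harmonic off $x$, agrees with $h$ at $x$, and tends to zero at infinity. By the maximum principle it is at most $h$ everywhere. Evaluating at $o$ gives $h(x)\le q^{d(o,x)}$. Thus $\max_{B(o,k)}h\le\omega^k$ for every such $h$ and every $k$, and the bound in Theorem 2 cannot be improved in general.
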